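\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{defn}{Definition}[section]

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Multichannel Prefix Codes]{The Existence Problem and Optimal Coding for Multichannel Prefix Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study prefix codes for $d$ parallel channels with alphabets of sizes $q_1,\dots,q_d\ge2$. When $d\le2$, one can decide in polynomial time whether a code with given codeword lengths exists. We show that for every $d\ge3$ and every choice of alphabets this problem is NP-complete, even when the Kraft sum is $1$. This answers a question of Yin, Ng, Shing, Lai and Wang. We also show that it is NP-complete to decide whether a given complete prefix code can be replaced by a tree-decodable code with the same lengths. It follows that multichannel Huffman coding is NP-hard for three or more multiplicatively independent alphabet sizes, and that recognizing the moduli of an exact covering system is NP-complete when the moduli are composed of three fixed primes.
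\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

In this paper we determine the complexity of deciding which lists of codeword lengths belong to a prefix code for $d$ channels. For $d=1$ the answer is Kraft's inequality, and for $d=2$ there is an efficient algorithm. We begin by representing codewords as boxes, and decoding procedures as trees with one type of caret for each channel. We then show that when $d=3$, a suitable list of codewords forces the remaining space to behave like any prescribed family of incomparable, sufficiently small boxes. These boxes give us room to encode a planar Boolean formula, and we conclude that the existence problem is NP-complete for all $d\ge3$ (Theorem \ref{main}). A variation shows that the difference between prefix codes and tree-decodable codes is itself NP-hard to detect (Theorem \ref{maintree}). Finally, we apply both results to optimal codes and to covering systems of the integers.

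Multichannel source codes were introduced by Yao and Yeung \cite{YY}, who showed that Kraft's inequality remains necessary but is no longer sufficient. Yin, Ng, Shing, Lai and Wang \cite{Y1} asked whether there is an efficient procedure for deciding the existence of a multichannel prefix code, and gave one for two channels. Yin, Wang, Ng, Lai, Ng and Ma \cite{Y2} extended Huffman's construction to channels with unequal alphabets and gave evidence that an efficient version may be hard to find. Yin, Wong, Tahernia and Lai \cite{Y3} showed that an optimal tree-decodable code need not be an optimal prefix code. The closest hardness result known to us is due to Bar-Noy, Bhatia, Naor and Schieber \cite{BBNS}: it is NP-complete to decide whether there are disjoint residue classes with given moduli. In the language of codes, that result allows both the number of channels and the alphabets to grow with the input. Here both are fixed.

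\begin{defn}[multichannel prefix code, shape, volume]
Fix $d\ge1$ and integers $q_1,\dots,q_d\ge2$, and let $A_i=\{0,\dots,q_i-1\}$. A word is a tuple $w=(w_1,\dots,w_d)$, where $w_i$ is a finite, possibly empty, string over $A_i$. A prefix code is a finite family of words such that, for any two of them, there is a channel in which neither component is a prefix of the other. The shape of $w$ is $(|w_1|,\dots,|w_d|)\in\mathbb N^d$, and the volume of a shape $S$ is
\[\vol(S)=q_1^{-S_1}\cdots q_d^{-S_d}.\]
A list is a finite multiset of shapes. Its volume, or Kraft sum, is the sum of the volumes of its entries. A prefix code is complete if its list of shapes has volume $1$.
\end{defn}

The \emph{existence problem} asks whether a given list is the list of shapes of a prefix code. The numbers $d,q_1,\dots,q_d$ are not part of the input. Every entry of the list is written out, with its coordinates in unary, so our hardness results do not depend on a compressed encoding.

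\section{Representing codes using boxes and trees}

\subsection{Boxes}

The \emph{box} of a word $w$ is the set of points of $A_1^{\mathbb N}\times\cdots\times A_d^{\mathbb N}$ whose $i$th coordinate begins with $w_i$ for every $i$. We identify a word with its box, as in \cite{Y1}. The uniform measure of a box is the volume of its shape. Two boxes are disjoint iff their components are incomparable under the prefix order in some channel. So a prefix code is exactly a family of disjoint boxes, and its volume is at most $1$.

One box contains another iff each component of the first is a prefix of the corresponding component of the second. Replacing prefixes identifies any two boxes of the same shape, and we will use this to move the contents of one into the other. We write $e_1,\dots,e_d$ for the standard basis of $\mathbb N^d$, and we order shapes coordinatewise.

\subsection{Trees with several caret types}

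\begin{defn}[cuts, trees, tree-like families]
To cut a box of shape $P$ in channel $i$ is to divide it into its $q_i$ subboxes of shape $P+e_i$, which we call its children. A tree on a box $B$ is obtained from $B$ by finitely many successive cuts; its leaves partition $B$. A family of disjoint subboxes of $B$ is tree-like in $B$ if all of its members are leaves of one tree on $B$. A code is tree-decodable if it is tree-like in the whole space.
\end{defn}

Each cut is a caret whose type is its channel, and the shape of a leaf counts the carets of each type above it. This is the valence vector used by Wladis \cite{W} for subdivisions of an interval. The root of a tree can have type $i$ only if every leaf has positive valence of that type. This observation, which appears in \cite{W} and, for codes, in \cite{Y2}, is part (2) of Lemma \ref{support} below.

\begin{lem}\label{restrict}
Suppose that a family is tree-like in $B$, and let $B'\subseteq B$ be a box. Then those of its members which lie in $B'$ are tree-like in $B'$.
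\end{lem}

\begin{proof}
We use induction on the depth of the tree. If there are no cuts, the claim is clear. Otherwise the root is cut in some channel $i$, and every member lies in a child of $B$. If $B'$ lies in a child of $B$, we apply the inductive hypothesis to that child. If not, $B'$ and $B$ have the same $i$th component. We then cut $B'$ in channel $i$. Its children are its intersections with the children of $B$, and the inductive hypothesis applies to each.
\end{proof}

\subsection{Packings}

It will be convenient to allow several separate boxes in place of the whole space.

\begin{defn}[containers, items, packings, support]
Let $\cP$ and $\cQ$ be lists. We take a separate box for each entry of $\cP$ and call it a container; the entries of $\cQ$ are called items. A packing of $\cQ$ in $\cP$ assigns to each item a box of that shape inside some container, in such a way that the assigned boxes are disjoint. It is a tree packing if the contents of each container are tree-like in it.

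An item $Q$ fits a container $P$ if $P\le Q$. In that case the support of $Q$ in $P$ is $\{i: Q_i>P_i\}$.
\end{defn}

An item can only be placed in a container which it fits. Prefix codes are the packings in $\{0\}$, and tree-decodable codes are the tree packings in $\{0\}$.

\begin{lem}\label{support}
Let $P$ be a container.
\begin{enumerate}
\item Any two items placed in $P$ have intersecting supports.
\item If a tree packing places two or more items in $P$, then some channel belongs to all of their supports.
\item A single item which fits $P$ has a tree packing in $P$. So do two items which fit $P$ and have intersecting supports.
\item When $d=3$, the items $P+e_1+e_2$, $P+e_2+e_3$ and $P+e_1+e_3$ have a packing in $P$, but no tree packing in $P$.
\end{enumerate}
\end{lem}

\begin{proof}
If two supports are disjoint, then in each channel one of the two boxes has the same component as the container, so the boxes meet. This proves (1). In (2), the root of the tree is cut in some channel, and that channel belongs to the support of every leaf.

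For (3), a single item is reached by repeated cuts. Given two items, we first cut in a common channel of their supports and send them to different children.

For (4), we extend the word of $P$ by
\[(0,0,\varepsilon),\qquad(\varepsilon,1,0),\qquad(1,\varepsilon,1),\]
where $\varepsilon$ is the empty string. These three boxes are disjoint, and (2) rules out a tree packing.
\end{proof}

The example in (4) is the standard code with no decoding tree; see \cite{Y3}.

\section{The existence problem for two channels}

The next theorem is essentially the greedy algorithm of \cite{Y1}. We include a short proof which allows unequal alphabets, since we need that case in Section \ref{apps}.

\begin{thm}[Two channels]\label{two}
If $d\le2$, the existence problem can be solved in polynomial time. Whenever a prefix code exists, there is a tree-decodable code with the same list of shapes.
\end{thm}

\begin{proof}
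We may take $d=2$. We maintain an integer $a$, a list of containers with first coordinate $a$, and a list of unplaced items with first coordinate at least $a$. Initially $a=0$ and the only container is $0$. If no item has first coordinate $a$, we cut every container in channel $1$ and increase $a$. This does not affect whether a packing exists.

Now suppose there is an item $Q=(a,b)$. If it fits no container, we reject. Otherwise let $P=(a,c)$ be a container which it fits, with $c$ as large as possible. We claim that if a packing exists, then some packing places $Q$ in $P$.

Indeed, suppose $Q$ occupies the box $(u,v)$ in a different container $P'$. Let $v'$ be the prefix of $v$ of length $c$. By the choice of $c$, the box $R=(u,v')$ lies in $P'$. Every other item in $P'$ has first component extending $u$, so its second component is incomparable with $v$. Hence such an item either lies in $R$ or is disjoint from $R$. We may therefore exchange the contents of $R$ and $P$, which proves the claim.

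Once $Q$ is placed in $P$, the rest of $P$ consists of $q_2-1$ boxes of shape $(a,t)$ for each $c<t\le b$. Any other item in $P$ lies in one of these boxes, again because its second component is incomparable with that of $Q$. So we may delete $Q$ and replace $P$ by these boxes.

If there are $n$ items with coordinates at most $L$, the procedure takes at most $n+L$ steps. There are at most $L+1$ container shapes at any time, and we store their multiplicities, which are at most $(q_1q_2)^L$, in binary. The procedure only makes cuts, so when it succeeds it describes a tree.
\end{proof}

\section{Prescribing the containers}

From now on we take $d=3$ unless we say otherwise. In this section we show that packing into many incomparable containers is no harder than packing into one.

\subsection{Two elementary moves}

\begin{defn}[carving]
A list $\cF$ carves $\cP'$ from $\cP$ if $\vol(\cF)+\vol(\cP')=\vol(\cP)$ and, for every list $\cQ$, both of the following hold:
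\begin{enumerate}
\item $\cF\sqcup\cQ$ has a packing in $\cP$ iff $\cQ$ has a packing in $\cP'$;
\item $\cF\sqcup\cQ$ has a tree packing in $\cP$ iff $\cQ$ has a tree packing in $\cP'$.
\end{enumerate}
We call the entries of $\cF$ fillers.
\end{defn}

If $\cF$ carves $\cP'$ from $\cP$ and $\cF'$ carves $\cP''$ from $\cP'$, then $\cF\sqcup\cF'$ carves $\cP''$ from $\cP$.

\begin{lem}\label{moves}
Let $P$ be an entry of $\cP$, let $i$ be a channel, and put $q=q_i$.
\begin{enumerate}
\item Suppose $P+e_i$ fits no other entry of $\cP$. Then $q-1$ copies of $P+e_i$ carve from $\cP$ the list in which $P$ is replaced by $P+e_i$.
\item Suppose $P+2e_i$ fits no other entry of $\cP$. Then $q^2-q-1$ copies of $P+2e_i$ carve from $\cP$ the list in which $P$ is replaced by the two entries $P+e_i$ and $P+2e_i$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof, children and grandchildren are always taken in channel $i$. In each case the fillers, together with the new containers, are the leaves of a tree on $P$. This gives the equality of volumes, and it turns any packing or tree packing in the new list into one of the same kind in $\cP$.

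Conversely, take a packing of the fillers and a list $\cQ$ in $\cP$. All the fillers must lie in $P$. In case (1) they occupy all but one of its children. Every other item in $P$ lies in the remaining child, as required.

In case (2) the fillers occupy all but $q+1$ of the grandchildren of $P$. Call a child or grandchild free if it contains no filler. Another item in $P$ must be separated from every filler in channel $i$. So its $i$th component is longer than that of $P$. If it is longer by one, the item lies in a free child; if it is longer by more, the item lies in a free grandchild.

Since $2q>q+1$, at most one child is free. If there is one, then exactly one free grandchild lies outside it, and these two boxes serve as the new containers. If there is none, every item lies in one of the $q+1$ free grandchildren. We move the contents of $q$ of them into the children of the new container $P+e_i$, and the contents of the last into the new container $P+2e_i$.

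By Lemma \ref{restrict}, each of these operations takes tree packings to tree packings.
\end{proof}

Applying part (1) repeatedly in one channel, we can \emph{slide} a container from $P$ to $P+te_i$. This is allowed whenever $P+te_i$ fits none of the other current containers, since the intermediate shapes then fit none of them either.

\subsection{Arbitrary antichains}

\begin{thm}[Prescribed containers]\label{carve}
Let $\cP$ consist of $N$ pairwise incomparable shapes in $\mathbb N^3$, with all coordinates between $2N$ and $L$. In time polynomial in $N$ and $L$, one can compute a list $\cF$ which carves $\cP$ from $\{0\}$, together with a tree whose leaves have the shapes $\cF\sqcup\cP$.
\end{thm}

\begin{proof}
Write the shapes as $P_j=(X_j,Y_j,Z_j)$. The pairs $(Z_j,Y_j)$ are distinct, because the shapes are incomparable. We number them so that these pairs decrease lexicographically. Thus
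\begin{equation}\label{order}
k<j\quad\Longrightarrow\quad Z_k>Z_j\ \text{ or }\ Y_k>Y_j.
\end{equation}

First we create the containers $S_j=(2j-1,N-j,0)$ for $1\le j\le N$. At the start of round $j$, the containers are $S_1,\dots,S_{j-1}$ and $(2j-2,0,0)$. Suppose $j<N$. We apply Lemma \ref{moves}(2) to the last container in channel $1$, which is allowed because the earlier containers have positive second coordinate. This produces $(2j-1,0,0)$ and $(2j,0,0)$, and we slide the first of these to $S_j$. The slide is allowed because $S_j$ has smaller first coordinate than $(2j,0,0)$, and smaller second coordinate than each earlier $S_k$. In round $N$ we simply slide $(2N-2,0,0)$ to $S_N$.

Second, we slide each $S_j$ in channel $3$ to $(2j-1,N-j,Z_j)$. These slides are allowed because the first two coordinates already form an antichain.

Third, for $j=1,\dots,N$ in that order, we slide container $j$ in channel $2$ to $(2j-1,Y_j,Z_j)$. This shape does not fit container $k$ for $k>j$, because of the first coordinate. For $k<j$, container $k$ is already at $(2k-1,Y_k,Z_k)$, and \eqref{order} applies.

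Finally, for $j=N,\dots,1$ in that order, we slide container $j$ in channel $1$ to $P_j$. This shape does not fit container $k$ for $k<j$, by \eqref{order}. For $k>j$, container $k$ is already at $P_k$, which is incomparable with $P_j$.

We have used $O(NL)$ elementary moves. Each contributes a bounded number of fillers and a bounded number of explicit cuts.
\end{proof}

\section{The existence problem for three or more channels}

We can now state our two main theorems. Both hold for every fixed $d\ge3$ and all fixed $q_1,\dots,q_d\ge2$.

\begin{thm}[Existence of prefix codes]\label{main}
The existence problem is NP-complete, and so is the corresponding problem for tree-decodable codes. In fact, given a list of volume $1$, it is NP-hard to distinguish between the following two cases:
\begin{enumerate}
\item it is the list of shapes of a tree-decodable code;
\item it is not the list of shapes of any prefix code.
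\end{enumerate}
\end{thm}

\begin{thm}[Existence of decoding trees]\label{maintree}
Given a complete prefix code, it is NP-complete to decide whether some tree-decodable code has the same list of shapes.
\end{thm}

Before proving these theorems, we show how to turn a formula into a packing problem, and how to make such a problem use all of the available volume.

\subsection{Planar formulas}

The incidence graph of a formula in conjunctive normal form has a vertex for each variable and each clause, and an edge for each occurrence of a variable in a clause. We use the following restricted form of Lichtenstein's theorem \cite{L}, which is given in \cite{DJPSY}.

\begin{prop}\label{sat}
Satisfiability is NP-complete for formulas whose incidence graph is planar, in which each clause contains two or three distinct variables, and in which each variable occurs exactly three times, twice with one sign and once with the other.
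\end{prop}

Let $\varphi$ be such a formula. We call the literal of a variable which occurs only once its \emph{single literal}.

\begin{lem}\label{draw}
In polynomial time, the incidence graph of $\varphi$ can be drawn without crossings in a square of polynomial side length, with horizontal and vertical segments, so that all vertices and bends lie in $10\mathbb Z^2$ and the following hold:
\begin{enumerate}
\item at a variable, the edge of the single literal leaves downward, and the other two leave to the left and right;
\item at a clause with three literals, the edges leave to the left, to the right and upward;
\item at a clause with two literals, the edges leave to the left and right.
\end{enumerate}
\end{lem}

\begin{proof}
A planar graph of maximum degree at most four has a crossing-free drawing on a square grid of polynomial size, with vertices at lattice points and edges along lattice paths, and such a drawing can be found in polynomial time \cite{TT}. Within a small square around a vertex, we can wind the edges about the vertex so that they leave it in any distinct directions having the same cyclic order. There are only finitely many cases, so refining the grid by a fixed factor gives enough room. Conditions (1)--(3) can be met with any cyclic order. Finally, we scale by $10$.
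\end{proof}

\subsection{The containers and the items}

For $(u,v)\in\mathbb Z^2$ and $s\in\{1,2\}$, put
\[C(u,v)=(M-u,\;M-v,\;M+u+v),\qquad T_s(u,v)=C(u,v)+(0,0,s),\]
where $M$ is a large integer to be chosen below. The shapes $C(u,v)$ will be containers. They have the same coordinate sum, so they are pairwise incomparable. The shapes $T_1(u,v)$ and $T_2(u,v)$ will be items, which we call \emph{small} and \emph{large} respectively. We have
\begin{equation}\label{diff}
T_s(a,b)-C(u,v)=\bigl(u-a,\;\;v-b,\;\;s-(u-a)-(v-b)\bigr).
\end{equation}
So $T_s(a,b)$ fits $C(u,v)$ iff $(u,v)$ lies in the triangle with vertices $(a,b)$, $(a+s,b)$ and $(a,b+s)$. This way of viewing the order on three coordinates in the plane is standard; see Schnyder \cite{S}.

We give two constructions, one for each theorem. Both begin with the drawing of Lemma \ref{draw}. We take a container $C(p)$ for every point $p\in\mathbb Z^2$ on the drawing. We take one item $T_1(p)$ for every such $p$ from which the drawing continues to the right or upward. Then we make the following changes. In (b) and (c), the coordinates are measured from the vertex in question.

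\begin{enumerate}
\item[(a)] At a bend $p$ of an edge where the two segments leave to the right and upward, we delete $C(p)$.
\item[(b)] At each variable, we delete $C(-1,0)$. We replace the items $T_1(-2,0)$, $T_1(-1,0)$, $T_1(0,0)$ by $T_2(-2,0)$ and $T_2(-1,0)$.
\item[(c)] At each clause with three literals, we delete $C(1,0)$, $C(2,0)$, $C(0,1)$, $C(0,2)$ and add $C(1,1)$. We replace the items $T_1(0,0)$, $T_1(1,0)$, $T_1(2,0)$, $T_1(0,1)$, $T_1(0,2)$ by $T_2(0,0)$, $T_2(1,0)$ and $T_2(0,1)$.
\end{enumerate}

\emph{Construction I} makes changes (a) and (b), and \emph{Construction II} makes all three. In either case, let $\cP$ be the list of containers and $\cQ$ the list of items. We choose $M$, of polynomial size, so that all coordinates of all containers are at least $2|\cP|$.

The container at the position of a variable is its \emph{variable container}. The container added in (c) is a \emph{clause container}. All other containers are \emph{plain}. Table \ref{tab} lists every container which is fitted by a large item, with all the items which fit it. Its entries are obtained directly from \eqref{diff}.

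\begin{table}[ht]
\centering
\begin{tabular}{llll}
vertex & container & item & item minus container\\ \hline
variable & $C(0,0)$ & $T_1(0,-1)$ & $(0,1,0)$\\
 & & $T_2(-2,0)$ & $(2,0,0)$\\
 & & $T_2(-1,0)$ & $(1,0,1)$\\[2pt]
 & $C(-2,0)$ & $T_2(-2,0)$ & $(0,0,2)$\\
 & & $T_1(-3,0)$ & $(1,0,0)$\\[2pt]
 & $C(1,0)$ & $T_2(-1,0)$ & $(2,0,0)$\\
 & & $T_1(1,0)$ & $(0,0,1)$\\ \hline
clause changed by (c) & $C(1,1)$ & $T_2(0,0)$ & $(1,1,0)$\\
 & & $T_2(1,0)$ & $(0,1,1)$\\
 & & $T_2(0,1)$ & $(1,0,1)$\\[2pt]
 & $C(0,0)$ & $T_2(0,0)$ & $(0,0,2)$\\
 & & $T_1(-1,0)$ & $(1,0,0)$\\[2pt]
 & $C(3,0)$ & $T_2(1,0)$ & $(2,0,0)$\\
 & & $T_1(3,0)$ & $(0,0,1)$\\[2pt]
 & $C(0,3)$ & $T_2(0,1)$ & $(0,2,0)$\\
 & & $T_1(0,3)$ & $(0,0,1)$\\ \hline
\end{tabular}
\medskip
\caption{The containers which are fitted by large items.}\label{tab}
\end{table}

A clause at a point $p$ which is not changed by (c) has one \emph{terminal item}, namely $T_1(p)$. A clause which is changed by (c) has three terminal items, namely its three large items.

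\begin{lem}\label{wires}
In both constructions, each plain container is fitted by exactly two items, and their supports in it are disjoint. Each occurrence of a variable in a clause determines a sequence
\[V,\;Q_1,\;P_1,\;Q_2,\;P_2,\;\dots,\;Q_k,\;P_k,\;Q_{k+1}\qquad(k\ge1),\]
called its wire. Here $V$ is the variable container, the $P_j$ are plain, $Q_{k+1}$ is a terminal item of the clause, and each item fits its neighbors in the sequence.

Every plain container and every nonterminal item belongs to exactly one wire. Apart from these incidences, the only ones are those between a clause container and its three terminal items.
\end{lem}

\begin{proof}
Since all vertices and bends lie in $10\mathbb Z^2$, two lattice points of the drawing at distance one are joined by a segment of the drawing. The small item $T_1(p)$ fits precisely those of the containers at $p$, $p+(1,0)$ and $p+(0,1)$ which are present. So along an edge, it fits exactly the containers at the two ends of its unit segment.

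At a bend changed by (a), one item represents two unit segments, and it fits the two containers on either side of the bend. At a clause with three literals in Construction I, the terminal item fits three plain containers, one for each edge. Thus containers and items alternate along each edge, and Table \ref{tab} shows that they continue to do so at the vertices changed by (b) and (c).

Two distinct small items which fit a container $P$ have shapes $P+e_i$ and $P+e_j$ with $i\ne j$, so their supports are disjoint. The remaining plain containers appear in the table, where the supports are also disjoint.
\end{proof}

\subsection{Packings and truth assignments}

\begin{prop}\label{logic}
Let $\cP$ and $\cQ$ be as above.
\begin{enumerate}
\item In either construction, if $\varphi$ is satisfiable, then $\cQ$ has a tree packing in $\cP$.
\item In Construction I, if $\cQ$ has a packing in $\cP$, then $\varphi$ is satisfiable.
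\item In Construction II, if $\cQ$ has a tree packing in $\cP$, then $\varphi$ is satisfiable.
\item In Construction II, from an assignment satisfying all clauses with two literals, one can compute a packing of $\cQ$ in $\cP$ in polynomial time.
\end{enumerate}
\end{prop}

\begin{proof}
We first describe two ways to fill a wire. In a \emph{passive} wire, we put $Q_j$ in $P_j$ for $1\le j\le k$. In an \emph{active} wire, we put $Q_1$ in $V$ and $Q_{j+1}$ in $P_j$ for $1\le j\le k$. So an active wire accommodates its terminal item, and a passive wire does not.

For (1), choose one true literal in each clause and make its wire active. Make all other wires passive. If a clause has a clause container, put its two remaining terminal items there.

Every item has now been assigned to a container, and each plain container has one item. A variable container has either its small item alone, or at most its two large items, whose supports $\{1\}$ and $\{1,3\}$ intersect. A clause container has two items with intersecting supports. Lemma \ref{support}(3) gives a tree packing.

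For (4), we choose active wires only for the clauses with two literals. We put all three terminal items of every other clause in its clause container, using Lemma \ref{support}(4).

Now take a packing as in (2) or (3). Declare the single literal of a variable to be true iff the variable container holds its small item. That item has support $\{2\}$, which is disjoint from the supports of both large items. By Lemma \ref{support}(1), whenever the first item $Q_1$ of a wire lies in $V$, the literal of that wire is true.

We claim that every clause has a wire in which $Q_{k+1}$ lies in $P_k$. If the clause has one terminal item, this holds because that item fits no other containers. If it has three, we are in case (3), and by Lemma \ref{support}(4) they do not all lie in the clause container. This proves the claim.

In such a wire, $Q_k$ cannot lie in $P_k$, by Lemmas \ref{wires} and \ref{support}(1). So it lies in the preceding container. Continuing backward along the wire, we find that $Q_1$ lies in $V$. Thus every clause contains a true literal.
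\end{proof}

\subsection{Using all of the volume}

The items above do not fill their containers, and the space which remains in each container depends on the truth assignment. The next lemma supplies one list of additional items which works for every assignment.

\begin{lem}\label{pad}
In either construction, one can compute in polynomial time a list $\cD$ with $\vol(\cQ)+\vol(\cD)=\vol(\cP)$ such that every packing of $\cQ$ in $\cP$ extends to a packing of $\cQ\sqcup\cD$ in $\cP$. The extension can be computed in polynomial time, and tree packings extend to tree packings.
\end{lem}

\begin{proof}
Put $m=(2,2,2)$ and $\rho=(q_1q_2q_3)^2$. We divide each container $P$ into its $\rho$ subboxes of shape $P+m$, which we call cells. If $Q$ fits $P$, then $Q\le P+m$. So a box of shape $Q$ in $P$ is a union of
\[c(Q,P)=\vol(Q)/\vol(P+m)\]
cells.

The total volume of all the items which fit $P$ is at most $\vol(P)$. Indeed, its ratio to $\vol(P)$ is at most $\frac12+\frac12$ for a plain container, $\frac12+\frac14+\frac14$ for a variable container, and $\frac34$ for a clause container. Therefore
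\[r(P)=\rho-\sum_{Q\ge P}c(Q,P)\]
is a nonnegative integer, where the sum is over the items of $\cQ$ which fit $P$.

Let $h(Q)\in\{2,3\}$ be the number of containers which $Q$ fits. We let $\cD$ consist of $(h(Q)-1)\rho$ copies of $Q+m$ for each item $Q$, and $r(P)$ copies of $P+m$ for each container $P$. Since $\rho\vol(Q+m)=\vol(Q)$, we have
\[\vol(\cQ)+\vol(\cD)=\sum_Q h(Q)\vol(Q)+\sum_P\Bigl(\vol(P)-\sum_{Q\ge P}\vol(Q)\Bigr)=\vol(\cP).\]

Now take a packing of $\cQ$ and a container $P$. For each item $Q$ which fits $P$ but has been placed elsewhere, we reserve $c(Q,P)$ unused cells of $P$. We cut them into boxes of shape $Q+m$, which is possible because $Q+m\ge P+m$. This produces exactly $\rho$ such boxes. Exactly $r(P)$ cells of $P$ remain. Doing this in every container places precisely the list $\cD$.

Finally, suppose the contents of $P$ are leaves of a tree. We prune the tree so that every box which is cut contains an item. Each leaf is then either $P$ itself or has the same shape as a box containing an item, so its shape is at most $P+m$. We can therefore cut the unused leaves into cells and continue as above. The result is a tree packing.
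\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Both problems are in NP. A code has size polynomial in the input. So does a decoding tree, once it is pruned so that every box which is cut contains a codeword.

For hardness, first let $d=3$. Apply Construction I to a formula $\varphi$ as in Proposition \ref{sat}. Let $\cF$ be the list given by Theorem \ref{carve} for $\cP$, and let $\cD$ be given by Lemma \ref{pad}. The list
\[\cL=\cF\sqcup\cQ\sqcup\cD\]
is computed in polynomial time and has volume $\vol(\cF)+\vol(\cP)=1$.

If $\varphi$ is satisfiable, then $\cQ\sqcup\cD$ has a tree packing in $\cP$, by Proposition \ref{logic}(1) and Lemma \ref{pad}. Hence $\cL$ is the list of shapes of a tree-decodable code. Conversely, if $\cL$ is the list of shapes of any prefix code, then $\cQ\sqcup\cD$ has a packing in $\cP$, because $\cF$ carves $\cP$ from $\{0\}$. In particular $\cQ$ has one, and $\varphi$ is satisfiable by Proposition \ref{logic}(2).

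When $d>3$, we give every shape length zero in the additional channels. Those channels can neither separate two codewords nor be cut on the way to a codeword, so the same reduction applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintree}]
Membership in NP and the reduction to $d=3$ are as above. Given $\varphi$, we first solve the 2-SAT instance formed by its clauses with two literals, which takes polynomial time.

If that instance is unsatisfiable, so is $\varphi$, and we output a fixed negative instance. For this we take the three boxes of Lemma \ref{support}(4) with $P=0$, together with all boxes of shape $(1,1,1)$ which are disjoint from them.

Otherwise we apply Construction II and form $\cL=\cF\sqcup\cQ\sqcup\cD$ as before. Proposition \ref{logic}(4) and Lemma \ref{pad} give an explicit packing of $\cQ\sqcup\cD$ in $\cP$. We insert it into the tree of Theorem \ref{carve} and output the resulting complete prefix code, whose list of shapes is $\cL$.

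By the definition of carving and Lemma \ref{pad}, there is a tree-decodable code with list $\cL$ iff $\cQ$ has a tree packing in $\cP$. By Proposition \ref{logic}(1) and (3), this happens iff $\varphi$ is satisfiable.
\end{proof}

\begin{rmk}
The bound $d\ge3$ is sharp in both theorems. By Theorem \ref{two}, when $d\le2$ the existence problem is solvable in polynomial time, and the question in Theorem \ref{maintree} always has the answer yes.
\end{rmk}

\section{Optimal codes and exact covering systems}\label{apps}

\subsection{Optimal codes}

Consider a source with positive rational probabilities $p_1,\dots,p_n$, written in binary. A symbol sent through channel $i$ costs $\log q_i$, as in \cite{Y2}. So a code whose $j$th word has shape $S_j$ has expected cost
\[-\sum_{j=1}^n p_j\log\vol(S_j).\]
The multichannel Huffman problem is to find a tree-decodable code of least expected cost.

\begin{cor}\label{huffman}
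Suppose that $d\ge3$ and that $q_1,\dots,q_d$ are multiplicatively independent. Then it is NP-hard to find an optimal tree-decodable code, and it is NP-hard to find an optimal prefix code. Given a source and an optimal prefix code for it, it is NP-hard to decide whether some tree-decodable code has the same expected cost.
\end{cor}

\begin{proof}
Given a list $R_1,\dots,R_n$ of volume $1$, put $p_j=\vol(R_j)$. These probabilities have polynomial bit length. Every prefix code has volume at most $1$, so Gibbs' inequality shows that its expected cost is at least the entropy $-\sum p_j\log p_j$. Equality holds iff $\vol(S_j)=p_j$ for every $j$. By multiplicative independence, this is equivalent to $S_j=R_j$ for every $j$.

So by inspecting the shapes of an optimal code of either kind, we can distinguish the two cases of Theorem \ref{main}. For the last statement, a complete prefix code with shapes $R_j$ attains the entropy and is therefore optimal. A tree-decodable code has the same cost iff it has the same shapes, so Theorem \ref{maintree} applies.
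\end{proof}

This argument does not determine the complexity of optimal coding with two channels, since Theorem \ref{two} only concerns prescribed lengths.

\subsection{Exact covering systems}

An \emph{exact covering system} is a partition of $\mathbb Z$ into finitely many residue classes. It is \emph{natural} if it can be obtained from $\mathbb Z$ by repeatedly splitting a class of modulus $n$ into its $r$ subclasses of modulus $rn$, where $r$ may vary from step to step. See \cite{P} and \cite{GGRS} for background.

\begin{cor}
Fix a finite set $\Pi$ of primes, and consider moduli, written in binary, all of whose prime factors lie in $\Pi$.
\begin{enumerate}
\item If $|\Pi|\le2$, one can decide in polynomial time whether a multiset of such moduli is that of an exact covering system.
\item If $|\Pi|\ge3$, this problem is NP-complete. It is also NP-complete to decide, given an exact covering system with such moduli, whether there is a natural one with the same moduli.
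\end{enumerate}
\end{cor}

\begin{proof}
Write $\Pi=\{q_1,\dots,q_d\}$. To the class of $a$ modulo $q_1^{S_1}\cdots q_d^{S_d}$ we associate the word whose $i$th component consists of the $S_i$ base-$q_i$ digits of $a\bmod q_i^{S_i}$, least significant first. By the Chinese remainder theorem, this is a bijection between residue classes and boxes which preserves disjointness and takes density to volume.

Finitely many disjoint residue classes cover $\mathbb Z$ iff their densities sum to $1$. So exact covering systems correspond to complete prefix codes. Splitting a class by $q_i$ corresponds to a cut in channel $i$, and splitting by a composite number is a succession of such steps. So natural systems correspond to complete tree-decodable codes.

Finally, the binary length of a modulus is comparable to the sum of its exponents. The corollary now follows from Theorems \ref{two}, \ref{main} and \ref{maintree}.
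\end{proof}

\end{document}
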